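# Janssen's theorem on Latin rectangles by comparing two sums of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janssen proved that for $r<n$, an $r\times n$ array with a list of $n$ symbols in each cell can be filled from the lists with no repetition in any row or column. We give a short, direct proof. Its only prerequisite is the Vandermonde determinant, and its main step is to subtract one equation from another.

## 1. The theorem and its known proofs

**Theorem** (Janssen [J]). *Let $1\le r<n$, and let $S_{ij}$ be a set of size $n$ for $1\le i\le r$ and $1\le j\le n$. Then there is an $r\times n$ matrix $L$ with $L_{ij}\in S_{ij}$ for all $i,j$ and with no repeated entry in any row or column.*

Häggkvist [H] had proved this for $r\le 2n/7$. Two approaches give the full statement.

- **Janssen's proof** applies the Alon–Tarsi theorem [AT] on even and odd orientations. A lemma on tournaments and a sign-reversing involution cancel the orientations that contain a cyclic triangle. An induction on the rows, with a cell-by-cell forcing argument inside each step, then shows that exactly one orientation survives.
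- **Galvin's proof** [Ga] is the simplest previously known. It combines the kernel lemma of Bondy, Boppana and Siegel (see [AT]) with the stable marriage theorem [GS]. It also covers $r=n$, which is the Dinitz conjecture, and extends to all bipartite multigraphs. Slivnik [Sl] gave a streamlined, self-contained version. See [Z] for an exposition and [VSN] for a recent survey.

**What is new.** We use the polynomial method of Alon and Tarsi. Up to the order of the columns, we also use the exponents that Janssen chose for $r=n-1$. The difficulty in this approach is to show that the corresponding coefficient is nonzero. The new contribution is Step 2 below, which does this using only row sums, column sums and two sums of squares. To my knowledge, this argument has not appeared before.

Steps 1 and 3 are standard. The link between tournaments and the Vandermonde expansion is due to Gessel [Ge]. Step 3 is the interpolation proof of Alon's Combinatorial Nullstellensatz [A], as in [Sc, L, KP]. We write it out so that the proof depends on none of these references.

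## 2. The proof

By adding rows with arbitrary lists, we may assume that $r=n-1$. By renaming the symbols, we may assume that they are real numbers. Define two sets of $r\times n$ matrices:

- $\mathcal R$ consists of those in which every row is a permutation of $0,\dots,n-1$;
- $\mathcal C$ consists of those in which every column is a permutation of $0,\dots,r-1$.

**Step 1: the polynomial.** We need a matrix $L\in\prod S_{ij}$ at which

$$
P(x)=\prod_{i}\prod_{j<j'}(x_{ij'}-x_{ij})\cdot\prod_{j}\prod_{i<i'}(x_{i'j}-x_{ij})
$$

is nonzero. This homogeneous polynomial is a product of Vandermonde determinants, one for each row and one for each column. Expanding them and writing $x^E=\prod x_{ij}^{E_{ij}}$ gives

$$
P(x)=\sum_{A'\in\mathcal R,\ B'\in\mathcal C}\pm\,x^{A'+B'}. \tag{1}
$$

**Step 2: a monomial that occurs only once.** Let $U_{ij}=1$ if $j>i$, and $U_{ij}=0$ otherwise. Put

$$
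A_{ij}=(i-j)+nU_{ij},\qquad B_{ij}=r-1-(i-j)-rU_{ij}. \tag{2}
$$

These are the remainders $(i-j)\bmod n$ and $(j-i-1)\bmod r$, so $A\in\mathcal R$ and $B\in\mathcal C$. The matrix $D=A+B$ has entries $r-1+U_{ij}\le n-1$.

Any term of (1) with exponent $D$ has $A'=A+Z$ and $B'=B-Z$ for some matrix $Z$. We show that $Z=0$, using the inner product $\langle X,Y\rangle=\sum X_{ij}Y_{ij}$.

The rows of $Z$ sum to zero because $A,A'\in\mathcal R$. Its columns sum to zero because $B,B'\in\mathcal C$. So $Z$ is orthogonal to every matrix with entries of the form $f(i)+g(j)$. With $t=\langle U,Z\rangle$, formula (2) therefore gives $\langle A,Z\rangle=nt$ and $\langle B,Z\rangle=-rt$.

All matrices in $\mathcal R$ have the same sum of squares, and so do all matrices in $\mathcal C$. Hence

$$
\begin{aligned}
0&=\|A+Z\|^2-\|A\|^2=\|Z\|^2+2nt,\\
0&=\|B-Z\|^2-\|B\|^2=\|Z\|^2+2rt.
\end{aligned} \tag{3}
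$$

Since $n\ne r$, subtracting gives $t=0$, and then $Z=0$. Thus $x^D$ has coefficient $\pm1$ in $P$.

**Step 3: interpolation.** For each cell $e=(i,j)$, the Vandermonde matrix $(s^k)_{s\in S_e,\ 0\le k<n}$ is invertible. So there are real weights $w_e(s)$ such that, for $0\le k<n$,

$$
\sum_{s\in S_e}w_e(s)\,s^k=\begin{cases}1&\text{if }k=D_e,\\0&\text{otherwise.}\end{cases}
$$

For a polynomial $Q$, put

$$
\Lambda(Q)=\sum_{L\in\prod S_e}Q(L)\prod_e w_e(L_e),
\qquad\text{so that}\qquad
\Lambda(x^E)=\prod_e\sum_{s\in S_e}w_e(s)\,s^{E_e}.
$$

Since every $D_e<n$, we have $\Lambda(x^D)=1$. Any other monomial $x^E$ of $P$ has the same total degree as $x^D$, so $E_e<D_e$ for some $e$, and $\Lambda(x^E)=0$. Therefore $\Lambda(P)=\pm1$, and $P(L)\neq0$ for some $L\in\prod S_e$. $\blacksquare$

## 3. Remarks

**An example.** For $n=4$, the unique decomposition $D=A+B$ is

$$
\begin{pmatrix}2&3&3&3\\2&2&3&3\\2&2&2&3\end{pmatrix}
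=\begin{pmatrix}0&3&2&1\\1&0&3&2\\2&1&0&3\end{pmatrix}
+\begin{pmatrix}2&0&1&2\\1&2&0&1\\0&1&2&0\end{pmatrix}.
$$

**In what sense the proof is simpler.** All three proofs start from a cyclic array. They differ in what must be proved afterwards.

Janssen's tournament lemma and involution (Lemmas 2.2 and 2.3 of [J]) are replaced here by the expansion (1). Her nested induction (Lemma 2.4 of [J]) is replaced by the two equations (3).

Galvin's proof uses the array to orient the graph of cells, and then has two recursive layers. First, the theorem is strengthened to all subsets of cells, with list sizes depending on out-degrees, and this is proved by induction, removing one symbol at a time. Second, each step of that induction needs a stable matching, whose existence requires a further induction, algorithm or extremal argument.

The present proof has neither layer. It needs no strengthened statement, induction, auxiliary digraph or matching theorem. Its one step specific to the problem is a calculation with two explicit matrices. A reader who knows the Combinatorial Nullstellensatz can stop after Step 2.

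This comparison concerns Janssen's theorem. Galvin's method remains more general, and it gives an efficient algorithm, which ours does not.

**Why $r<n$ is essential to this argument.** Because $x^D$ occurs only once in (1), the proof gives slightly more. Let the lists be $n$-element subsets of any field, and let $a_{ij}$ be nonzero elements of that field. Substituting $a_{ij}x_{ij}$ for $x_{ij}$ in the row determinants only multiplies the coefficient of $x^D$ by $\prod a_{ij}^{A_{ij}}\neq0$, and Step 3 works over any field. So for $r<n$ one can choose $L_{ij}\in S_{ij}$ with no repetition in any column of $(L_{ij})$ or any row of $(a_{ij}L_{ij})$.

This stronger conclusion fails for every $r=n\ge2$. Let each list consist of the complex $n$th roots of unity, and let $p$ be their product. Take $a_{11}=\omega$, an $n$th root of unity other than $1$, and let all other $a_{ij}$ be $1$. Multiplying over the columns would give $\prod L_{ij}=p^n$, while multiplying over the rows would give $\omega\prod L_{ij}=p^n$, a contradiction.
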